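\documentclass[12pt,centertags,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Stab}{\mu\text{-}\mathrm{Stab}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title[The ramification current criterion for stability]
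{A short proof of the ramification current criterion for stability of endomorphisms of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berteloot and Br\'evard proved that a holomorphic family of endomorphisms of $\P^k$ is stable exactly where its ramification current converges. We give a short proof of this theorem, including the construction of the equilibrium lamination. It rests on the inequalities of Lelong, Harnack and Cauchy and on classical properties of a single endomorphism.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a complex manifold of dimension $m$. We consider a \emph{holomorphic family of endomorphisms of $\P^k$}, that is, a holomorphic self-map $f(\lambda,z)=(\lambda,f_\lambda(z))$ of $M\times\P^k$ whose fibre maps have a common algebraic degree $d\ge2$. When $k=1$, stability can be read on the critical set $C_f$. By Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich \cite{Lyu}, the Julia sets move holomorphically near a parameter if and only if the critical orbits are normal there. DeMarco \cite{DM} added a third equivalent condition, the pluriharmonicity of the Lyapunov exponent.

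In higher dimension, the notion of stability introduced by Berteloot, Bianchi and Dupont \cite{BBD} asks that almost every point move. Let $\mu_\lambda$ be the equilibrium measure of $f_\lambda$ and $J_\lambda$ its support. For an open set $D\subset M$, we give the space $\cO(D,\P^k)$ of holomorphic maps the topology of local uniform convergence. If $\gamma$ is such a map, we write $\Gamma_\gamma$ for its graph and set
$$e_\lambda(\gamma):=\gamma(\lambda),\qquad (\cF\gamma)(\lambda):=f_\lambda(\gamma(\lambda)).$$
The maps $\gamma$ such that $\gamma(\lambda)\in J_\lambda$ for all $\lambda\in D$ form a closed set $\cJ$, and $\cF(\cJ)\subset\cJ$.

\begin{definition}\label{DefLam}
An \emph{equilibrium lamination} over $D$ is a relatively compact subset $\cL$ of $\cJ$ such that:
\begin{itemize}
\item[i)] distinct elements of $\cL$ have disjoint graphs,
\item[ii)] $\mu_\lambda(e_\lambda(\cL))=1$ for every $\lambda\in D$,
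\item[iii)] $\cF(\cL)\subset\cL$, and each element of $\cL$ has exactly $d^k$ preimages in $\cL$.
\end{itemize}
We write $\lambda_0\in\Stab(f)$ when such a lamination exists over some neighbourhood of $\lambda_0$.
\end{definition}

By i) and iii), the union of the graphs of $\cL$ is totally invariant and each of its points has $d^k$ distinct preimages. It therefore avoids the grand orbit of $C_f$, as is also required in \cite{BBD}.

To express post-critical normality, Berteloot and Br\'evard \cite{BBr} adapted to families a current introduced by Dinh and Sibony \cite{DS1}.

\begin{definition}
The \emph{ramification current} of $f$ is the formal series
$$R_f:=\sum_{n\ge0}R_{n,f},\qquad R_{n,f}:=d^{-kn}(f^n)_*[f(C_f)].$$
A point of $M\times\P^k$ lies in the \emph{convergence domain} $\Omega(R_f)$ if $\sum_n\|R_{n,f}\|_W<\infty$ for some neighbourhood $W$ of that point.
\end{definition}

Our purpose is to give a simpler proof of their main result \cite[Theorem 1.4]{BBr}.

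\begin{theorem}[Berteloot--Br\'evard]\label{Main}
For every holomorphic family $f$ of endomorphisms of $\P^k$ of degree $d\ge2$, with $\pi_M:M\times\P^k\to M$ the projection, one has
$$\Omega(R_f)=\pi_M^{-1}(\Stab(f))=\pi_M(\Omega(R_f))\times\P^k.$$
\end{theorem}

In \cite{BBr}, inverse branches are built on discs and extended to balls by the Sibony--Wong theorem. They yield an equilibrium web, namely a compactly supported $\cF$-invariant measure which projects onto every $\mu_\lambda$. The Crofton formula and a second use of the Sibony--Wong theorem show that this web is acritical, Choquet's theorem makes it ergodic, and the lamination then comes from \cite[Theorem 4.1]{BBD}, which requires the exponential contraction of inverse branches along typical graphs. The converse uses the motion of repelling cycles \cite{Bia}, the approximation of Lyapunov exponents by multipliers \cite{BDM} and a formula for the bifurcation current \cite{BaBe}. Berteloot and Buff \cite{BBu} have since simplified the step involving cycles, and Bianchi, Ji and Xie \cite{BJX} have shown that a web need not be assumed acritical. Both papers rely on \cite{BBr} for the ramification current and on \cite[Theorem 4.1]{BBD} for the lamination.

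The proof below uses none of these tools, thanks to two observations. First, if the series $R_f$ converges near a point, then its terms decay exponentially. We can then afford polynomial losses, and Lelong's inequality produces inverse branches directly on balls. Second, expansion at almost every point of one limit graph spreads to all of its points by Harnack's inequality. A uniqueness criterion from \cite{BJX}, whose short proof we include, then shows that this graph meets no other. No invariant measure on the space of graphs is needed.

\medskip
\noindent{\bf Notations:} We denote by $\|S\|_W$ the mass of a positive current $S$ on $W$, by $|A|$ the cardinality of a set $A$, and by $B(x,r)$ a euclidean ball. The Fubini--Study form $\omega$ satisfies $\int\omega^k=1$, and $dd^c\log|h|$ is the divisor of $h$. The current $[C_f]$ takes multiplicities into account, and $f_\lambda'(z)$ is the differential of $f_\lambda$ at $z$. We set $Y:=f(C_f)$, $P:=\bigcup_{n\ge0}f^n(Y)$ and $p:=m+k-1$.

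\section{Theorem \ref{Main} and the Lyapunov function}\label{Sec2}

Let $L(\lambda):=\int\log|\Jac f_\lambda|\,d\mu_\lambda$ be the sum of the Lyapunov exponents of $\mu_\lambda$. We shall prove the following more precise statement.

\begin{theorem}\label{Equiv}
For $\lambda_0\in M$, the following conditions are equivalent:
\begin{itemize}
\item[1)] $dd^cL=0$ near $\lambda_0$,
\item[2)] $\|R_{n,f}\|_{U\times\P^k}=O(d^{-n})$ for some neighbourhood $U$ of $\lambda_0$,
\item[3)] $\lambda_0\in\pi_M(\Omega(R_f))$,
\item[4)] $\lambda_0\in\Stab(f)$.
\end{itemize}
\end{theorem}

Theorem \ref{Main} follows at once. Indeed, $3)\Leftrightarrow4)$ and $4)\Rightarrow2)$ give
$$\Omega(R_f)\subset\pi_M(\Omega(R_f))\times\P^k=\pi_M^{-1}(\Stab(f))\subset\Omega(R_f).$$

Let us list the classical facts that we use. A ball $D$ in a chart of $M$ is called \emph{small} if, over a neighbourhood of $\overline D$, the family lifts to a holomorphic family $F_\lambda$ of homogeneous polynomial maps of $\C^{k+1}$. Every parameter is the centre of a small ball. Fix such a ball $D$.

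\begin{itemize}
\item[(A)] {\bf Green function} (see \cite[Section 1]{DS2}). The limit $G(\lambda,w):=\lim_n d^{-n}\log\|F^n_\lambda(w)\|$ satisfies $G(\lambda,F_\lambda(w))=d\,G(\lambda,w)$, and $G(\lambda,w)=\log\|w\|+g(\lambda,[w])$ with $g$ continuous on $\overline D\times\P^k$. The current $T:=\omega+dd^cg$ is positive and $f^*T=d\,T$, so that $f_*T=d^{k-1}T$. The measure $\mu_\lambda=(\omega+dd^c_zg)^k$ depends continuously on $\lambda$. It is invariant and ergodic, and $f_\lambda^*\mu_\lambda=d^k\mu_\lambda$.

\item[(B)] {\bf Equidistribution} \cite{BD2,DS1}. If $(\lambda,z)\notin P$, then $d^{-kn}(f^n_\lambda)^*\delta_z\to\mu_\lambda$.

\item[(C)] {\bf Expansion} \cite{BD1}. The Lyapunov exponents of $\mu_\lambda$ are positive. By Oseledets' theorem, every slice of the following Borel set thus has full $\mu_\lambda$-measure:
$$E:=\Big\{(\lambda,z)\notin\bigcup_{n\ge0}f^{-n}(C_f)\;:\;\limsup_n\tfrac1n\log\big\|\big((f^n_\lambda)'(z)\big)^{-1}\big\|<0\Big\}.$$

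\item[(D)] {\bf Integrability} (see \cite{GZ}). There is a constant $C$ such that $\int|\psi-\max\psi|\,(\omega^k+\mu_\lambda)\le C$ for every $\lambda\in D$ and every $\omega$-psh function $\psi$ on $\P^k$. This is the compactness of normalized $\omega$-psh functions together with the Chern--Levine--Nirenberg inequality, $g$ being bounded.

\item[(E)] {\bf Lelong's inequality} (see \cite[III.5]{Dem}). Let $S$ be a positive closed $(1,1)$-current on an open subset of $\C^{p+1}$ and let $c_p$ be the volume of the unit ball of $\C^p$. The ratio $\nu(S,x,r):=\|S\|_{B(x,r)}/(c_pr^{2p})$ is non-decreasing in $r$. It is at least $1$ if $S$ is the current of integration on a hypersurface through $x$.
\end{itemize}

Set $q:=(k+1)(d-1)$ and define, on $\overline D\times\P^k$,
$$\ell(\lambda,[w]):=\log|\det F'_\lambda(w)|-q\,G(\lambda,w)-\log d .$$
For the Fubini--Study metric, $|\Jac f_\lambda([w])|=d^{-1}|\det F'_\lambda(w)|\,(\|w\|/\|F_\lambda(w)\|)^{k+1}$, that is, $\log|\Jac f_\lambda|=\ell+(k+1)(g\circ f-g)$. Hence
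\begin{equation}\label{ell}
L(\lambda)=\int\ell(\lambda,\cdot)\,d\mu_\lambda\qquad\text{and}\qquad dd^c\ell=[C_f]-qT.
\end{equation}
Since $\ell$ is bounded above and $L>0$, the function $L$ is bounded on $D$.

Our first lemma is a local form of \cite[Lemma 3.13]{BBD}. Its proof pushes forward the logarithm of the Jacobian, as Dinh and Sibony do in their study of $L$ in \cite{DS2}.

\begin{lemma}\label{LemMass}
Let $D$ be a small ball and $S_n:=d^{-kn}(f^n)_*[C_f]$. There is a constant $c$ such that $R_{n,f}\le d^kS_{n+1}\le c\,R_{n,f}$ on $D\times\P^k$ for all $n$. Moreover, for every smooth $(p,p)$-form $\Theta$ with compact support in $D\times\P^k$,
$$\langle S_n,\Theta\rangle=\langle\pi_M^*dd^cL,\Theta\rangle+O(d^{-n}).$$
\end{lemma}

\begin{proof}
The effective divisor $f_*[C_f]$ has support $Y$, and finitely many of its components meet $\overline D\times\P^k$. Thus $[Y]\le f_*[C_f]\le c\,[Y]$ over $D$, which gives the first assertion.

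Set $\ell_n(\lambda,z):=d^{-kn}\sum_{f^n_\lambda(y)=z}\ell(\lambda,y)$, counting multiplicities. This function is continuous with values in $[-\infty,\infty)$. By \eqref{ell} and (A),
$$dd^c\ell_n=S_n-qd^{-n}T\qquad\text{and}\qquad\int\ell_n(\lambda,\cdot)\,d\mu_\lambda=L(\lambda).$$
The first identity also holds on each fibre, so $\psi:=q^{-1}d^n\ell_n(\lambda,\cdot)+g(\lambda,\cdot)$ is $\omega$-psh. By (D) we have $\int|\psi-\int\psi\,d\mu_\lambda|\,\omega^k\le C$, and therefore
$$\int|\ell_n(\lambda,\cdot)-L(\lambda)|\,\omega^k\le q\,(C+2\sup|g|)\,d^{-n}\qquad\text{for all }\lambda\in D.$$
It remains to test $S_n-\pi_M^*dd^cL=dd^c(\ell_n-L\circ\pi_M)+qd^{-n}T$ against $\Theta$.
\end{proof}

The second lemma serves in both directions of the proof. It is a variant of \cite[Proposition 2.2]{BBD} in which, as in \cite{BBr}, only some of the preimages are assumed to be graphs. The normality argument is Ueda's \cite{Ued}.

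\begin{lemma}\label{LemLimit}
Let $D$ be a small ball and let $\gamma_0\in\cO(D,\P^k)$ satisfy $\Gamma_{\gamma_0}\not\subset P$. Let $\cG_n$ be the set of $\sigma\in\cO(D,\P^k)$ such that $\cF^n\sigma=\gamma_0$ and $\Gamma_\sigma$ avoids the critical set of $f^n$. Assume that $|\cG_n|\ge\theta d^{kn}$ for some $\theta>0$ and all $n$. Then there are a compact set $\cK\subset\cO(D,\P^k)$ with $\cF(\cK)\subset\cK$ and a positive measure $\cM$ on $\cK$, of mass at least $\theta$, such that:
\begin{itemize}
\item[i)] for every $\gamma\in\cK$, the function $\ell_\gamma(\lambda):=\ell(\lambda,\gamma(\lambda))$ is pluriharmonic or identically $-\infty$; in particular $\Gamma_\gamma$ either avoids $C_f$ or is contained in it,
\item[ii)] $(e_\lambda)_*\cM\le\mu_\lambda$ for every $\lambda\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
As $D$ is a ball, every holomorphic map $D\to\P^k$ lifts to $\C^{k+1}\setminus\{0\}$. Fix a lift $\tilde\gamma_0$ of $\gamma_0$. Dividing any lift of $\sigma\in\cG_n$ by a $d^n$-th root of a nowhere vanishing function, we get a lift $\tilde\sigma$ with $F^n_\lambda(\tilde\sigma(\lambda))=\tilde\gamma_0(\lambda)$. Then
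\begin{equation}\label{lift}
G(\lambda,\tilde\sigma(\lambda))=d^{-n}G(\lambda,\tilde\gamma_0(\lambda)),
\end{equation}
so the functions $\log\|\tilde\sigma\|$ are locally bounded, uniformly in $n$ and $\sigma$. By Montel's theorem, $\bigcup_n\cG_n$ is relatively compact. Set
$$\cK:=\bigcap_{j\ge1}\overline{\bigcup_{n\ge j}\cG_n}.$$
This set is compact, and $\cF(\cK)\subset\cK$ because $\cF(\cG_{n+1})\subset\cG_n$.

Each $\gamma\in\cK$ has a lift $\tilde\gamma=\lim_j\tilde\sigma_j$, where $\sigma_j\in\cG_{n_j}$ and $n_j\to\infty$. By \eqref{lift} we have $G(\lambda,\tilde\gamma(\lambda))=0$, so $\ell_\gamma(\lambda)=\log|\det F'_\lambda(\tilde\gamma(\lambda))|-\log d$. The functions $\det F'_\lambda(\tilde\sigma_j(\lambda))$ have no zeros, and i) follows from Hurwitz's theorem.

Set $\cM_n:=d^{-kn}\sum_{\sigma\in\cG_n}\delta_\sigma$. Since $f^n$ is locally injective along the graphs of $\cG_n$, two of them which meet are equal. Thus $(e_\lambda)_*\cM_n\le d^{-kn}(f^n_\lambda)^*\delta_{\gamma_0(\lambda)}$, and the mass of $\cM_n$ lies in $[\theta,1]$. Let $\cM$ be a weak cluster value of $(\cM_n)$. It is carried by $\cK$, and by (B) it satisfies ii) whenever $(\lambda,\gamma_0(\lambda))\notin P$. These parameters are dense, being the complement of countably many proper analytic subsets of $D$. Both sides of ii) are continuous in $\lambda$, so ii) holds everywhere.
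\end{proof}

The remaining ingredient is proved in Section \ref{Sec3}.

\begin{lemma}\label{LemKey}
If $\|R_{n,f}\|_{U\times\P^k}=O(d^{-n})$ for some neighbourhood $U$ of $\lambda_0$, then $f$ has an equilibrium lamination over a ball centred at $\lambda_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Equiv}]
Let $D$ be a small ball centred at $\lambda_0$, which we shrink when needed.

\smallskip
$1)\Rightarrow2)$. Apply Lemma \ref{LemMass} to $\Theta=\chi(\lambda)\beta^p$, where $\beta$ is a K\"ahler form on $D\times\P^k$ and $\chi\ge0$ is a cut-off function equal to $1$ near $\lambda_0$.

\smallskip
$2)\Rightarrow3)$ is clear.

\smallskip
$3)\Rightarrow1)$. There is a non-empty open set $V\subset\P^k$ such that $\|R_{n,f}\|_{D\times V}\to0$. By Lemma \ref{LemMass}, $\pi_M^*dd^cL$ vanishes on $D\times V$. Hence $dd^cL=0$ on $D$.

\smallskip
$2)\Rightarrow4)$ is Lemma \ref{LemKey}.

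\smallskip
$4)\Rightarrow1)$. We argue as in \cite[Proposition 3.5]{BBD}. Take an element $\gamma_0$ of an equilibrium lamination. It has $d^{kn}$ preimages under $\cF^n$, whose graphs are disjoint and avoid the grand orbit of $C_f$. After restriction to $D$, Lemma \ref{LemLimit} applies with $\theta=1$. Comparing masses gives $(e_\lambda)_*\cM=\mu_\lambda$, so that
$$L(\lambda)=\int_{\cK}\ell_\gamma(\lambda)\,d\cM(\gamma)\qquad\text{for all }\lambda\in D.$$
As $\ell$ is bounded above and $L$ is bounded, $\ell_\gamma(\lambda)$ is integrable on $D\times\cK$. Thus $\ell_\gamma$ is pluriharmonic for $\cM$-almost every $\gamma$, and $dd^cL=0$ on $D$ by Fubini's theorem.
\end{proof}

\section{Proof of Lemma \ref{LemKey}}\label{Sec3}

The slice of $P$ over $\lambda_0$ is a countable union of hypersurfaces, so we can pick a point $a=(\lambda_0,z_0)\notin P$. Using charts of $M$ and $\P^k$, we identify a compact neighbourhood of $a$ in $U\times\P^k$ with the closed ball $\overline{B(a,1)}\subset\C^m\times\C^k$. The proof has four steps.

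\medskip
{\it Step $1$: Inverse branches on a ball.}

\smallskip
We discard at each generation the branches which meet the critical values, as in \cite{BD2,DS1,BBr}. Shrinking the domain by summable amounts is also a known device (see \cite{Din} for discs). Here it allows us to count the discarded branches by their volume.

\begin{lemma}\label{LemBranch}
For small $r>0$, every iterate $f^n$ has at least $\frac12d^{kn}$ holomorphic inverse branches on $B(a,r)$.
\end{lemma}

\begin{proof}
For $0<r\le\frac12$, set $B_n:=B\big(a,r+\frac r{n+1}\big)$. The radii of $B_n$ and $B_{n+1}$ differ by $\rho_n:=\frac r{(n+1)(n+2)}$. Let $\cI_n$ be the set of holomorphic maps $h:B_n\to M\times\P^k$ such that $f^n\circ h=\mathrm{id}$. These maps are biholomorphic onto their images, and two of them whose images meet are equal.

Call $h\in\cI_n$ \emph{bad} if $h(B_{n+1})$ meets $Y$, and let $b_n$ be the number of bad branches. Over the complement of $Y$, the map $f$ is a covering of degree $d^k$. Each branch which is not bad thus lifts to $d^k$ elements of $\cI_{n+1}$, and
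\begin{equation}\label{count}
|\cI_0|=1,\qquad|\cI_{n+1}|\ge d^k(|\cI_n|-b_n).
\end{equation}

If $h$ is bad, the hypersurface $h^{-1}(Y)$ of $B_n$ contains a point $x\in B_{n+1}$. Since $B(x,\rho_n)\subset B_n$, its volume is at least $c_p\rho_n^{2p}$ by (E). As the sets $h(B_n)$ are disjoint, we also have $\sum_{h\in\cI_n}[h^{-1}(Y)]\le(f^n)_*[Y]$ on $B_n$. Hence $b_n\,c_p\rho_n^{2p}\le d^{kn}\|R_{n,f}\|_{B(a,2r)}$, that is,
$$d^{-kn}b_n\le\varepsilon_n(r):=\big(2(n+1)(n+2)\big)^{2p}\,\nu(R_{n,f},a,2r).$$
By (E) and our assumption, $\varepsilon_n(r)\le\varepsilon_n(\frac12)=O(n^{4p}d^{-n})$. For each fixed $n$, we have $\varepsilon_n(r)=0$ when $r$ is small, because $a\notin f^n(Y)$. By dominated convergence, $\sum_n\varepsilon_n(r)\le\frac12$ for small $r$. Then \eqref{count} gives $d^{-kn}|\cI_n|\ge1-\sum_{j<n}\varepsilon_j(r)\ge\frac12$.
\end{proof}

Fix such an $r$, for which moreover $D:=B(\lambda_0,r)$ is a small ball, and let $\gamma_0$ be the constant map $z_0$ on $D$. An inverse branch $h$ of $f^n$ on $B(a,r)$ defines an element $\sigma$ of $\cG_n$ by $h(\lambda,z_0)=(\lambda,\sigma(\lambda))$, and distinct branches define distinct elements. So Lemma \ref{LemLimit} applies with $\theta=\frac12$. We keep the resulting $\cK$ and $\cM$ until the end of the proof.

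\medskip
{\it Step $2$: Expansion spreads along a graph.}

\smallskip
For each $x\in\P^k$, fix an affine chart centred at $x$, obtained from the standard one by a unitary map. On the unit balls of these charts, the euclidean and Fubini--Study metrics are comparable, uniformly in $x$. Let $\lambda_1\in D$. By equicontinuity, there is a ball $D_1=B(\lambda_1,\rho)\subset D$ which every $\sigma\in\cK$ maps into the unit ball of the chart centred at $\sigma(\lambda_1)$. Given $\gamma\in\cK$ and $\lambda\in D_1$, let $A_n(\lambda)$ be the matrix of $(f^n_\lambda)'(\gamma(\lambda))$ in the charts centred at $\gamma(\lambda_1)$ and $(\cF^n\gamma)(\lambda_1)$. It is holomorphic on $D_1$, and $\|A_n\|\le e^{\kappa n}$ for some constant $\kappa$ and all $n\ge1$.

The plurisubharmonicity of $\log\|A_n^{-1}\|$ is exploited in \cite[Section 4]{BBD} for an ergodic web, and Harnack's inequality is used to follow Lyapunov exponents of H\'enon maps in \cite{BeDu}. We apply both ideas to a single graph.

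\begin{lemma}\label{LemSpread}
If $\gamma\in\cK$ and $(\lambda,\gamma(\lambda))\in E$ for Lebesgue-almost every $\lambda\in D$, then $\Gamma_\gamma\subset E$.
\end{lemma}

\begin{proof}
The graphs of the maps $\cF^n\gamma\in\cK$ are not contained in $C_f$, so they avoid it by Lemma \ref{LemLimit}. Fix $\lambda_1\in D$. The matrices $A_n$ are invertible on $D_1$, hence
$$u_n:=\tfrac1n\log\|A_n^{-1}\|\ \text{ is psh}\qquad\text{and}\qquad v_n:=-\tfrac1n\log|\det A_n|\ \text{ is pluriharmonic.}$$
All singular values of $A_n$ lie between $e^{-nu_n}$ and $e^{\kappa n}$, and the first bound is attained. Therefore
$$-k\kappa\le v_n\le ku_n\qquad\text{and}\qquad u_n\le v_n+(k-1)\kappa.$$
By assumption, $\limsup u_n<0$ almost everywhere on $D_1$. In particular, the non-negative harmonic functions $v_n+k\kappa$ are bounded at some point of $D_1$. By Harnack's inequality they are uniformly bounded on $D_2:=B(\lambda_1,\rho/2)$, so the $u_n$ are uniformly bounded above there. The submean inequality and Fatou's lemma now give
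$$\limsup_nu_n(\lambda_1)\le\frac1{\vol(D_2)}\int_{D_2}\limsup_nu_n\,d\!\vol<0.$$
This means that $(\lambda_1,\gamma(\lambda_1))\in E$.
\end{proof}

{\it Step $3$: Graphs do not cross at points of $E$.}

\smallskip
The next lemma and its proof are due to Bianchi, Ji and Xie \cite[Proposition 3.1]{BJX}.

\begin{lemma}\label{LemUnique}
If $\gamma,\sigma\in\cK$ and their graphs meet at a point of $E$, then $\gamma=\sigma$.
\end{lemma}

\begin{proof}
Let $(\lambda_1,\gamma(\lambda_1))$ be that point, so that $\|A_n(\lambda_1)^{-1}\|\to0$. We read all maps in the charts of Step 2. If $\sigma\ne\gamma$, then
$$(\sigma-\gamma)(\lambda_1+t)=Q(t)+O(\|t\|^{s+1}),$$
where $Q$ is a non-zero homogeneous polynomial map of degree $s\ge1$. For each fixed $n$, Taylor's formula gives
$$(\cF^n\sigma-\cF^n\gamma)(\lambda_1+t)=\big(A_n(\lambda_1)+O(\|t\|)\big)\,(\sigma-\gamma)(\lambda_1+t)=A_n(\lambda_1)Q(t)+O(\|t\|^{s+1}).$$
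The left-hand side is holomorphic and bounded by $2$ for $\|t\|<\rho$. By Cauchy's inequality, $\|A_n(\lambda_1)Q(t)\|\le2$ on this ball. Hence $\|Q(t)\|\le2\|A_n(\lambda_1)^{-1}\|\to0$, a contradiction.
\end{proof}

{\it Step $4$: Construction of the lamination.}

\smallskip
Set
$$\cL_0:=\{\gamma\in\cK\cap\cJ\;:\;\Gamma_\gamma\subset E\}.$$
Since $f(E)\subset E$, we have $\cF(\cL_0)\subset\cL_0$. By Lemma \ref{LemUnique}, the graphs of $\cL_0$ are pairwise disjoint. The inequalities $(e_\lambda)_*\cM\le\mu_\lambda$ show that $\supp\cM\subset\cJ$. Together with (C), they also show that, for each $\lambda$, one has $(\lambda,\gamma(\lambda))\in E$ for $\cM$-almost every $\gamma$. By Fubini's theorem and Lemma \ref{LemSpread}, $\cL_0$ is therefore a Borel set of full $\cM$-measure.

\begin{lemma}\label{LemFull}
If $\cA\subset\cL_0$ is a Borel set with $\cF(\cA)\subset\cA$ and $\cM(\cA)>0$, then $\mu_\lambda(e_\lambda(\cA))=1$ for every $\lambda\in D$.
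\end{lemma}

\begin{proof}
The set $e_\lambda(\cA)$ is Borel, as $e_\lambda$ is continuous and injective on $\cA$. It is mapped into itself by $f_\lambda$, and $\mu_\lambda(e_\lambda(\cA))\ge\cM(\cA)>0$. We conclude by the ergodicity of $\mu_\lambda$.
\end{proof}

In particular, $N:=\P^k\setminus e_{\lambda_0}(\cL_0)$ is $\mu_{\lambda_0}$-negligible. As in \cite[Corollary 3.2]{BJX}, we remove its grand orbit
$$N^*:=\bigcup_{i,j\ge0}f_{\lambda_0}^{-i}\big(f_{\lambda_0}^{j}(N)\big).$$
This Borel set is totally invariant. It is negligible because $\mu_{\lambda_0}$ is invariant and $f_{\lambda_0}^*\mu_{\lambda_0}=d^k\mu_{\lambda_0}$, so that preimages and images of negligible sets are negligible. We claim that
$$\cL:=\{\gamma\in\cL_0\;:\;\gamma(\lambda_0)\notin N^*\}$$
is an equilibrium lamination over $D$.

It lies in the compact set $\cK\cap\cJ$, and its graphs are disjoint. It satisfies $\cF(\cL)\subset\cL$ and has full $\cM$-measure, so Lemma \ref{LemFull} gives condition ii) of Definition \ref{DefLam}. Finally, let $\gamma\in\cL$. Each preimage $y$ of $\gamma(\lambda_0)$ under $f_{\lambda_0}$ lies outside $N^*$, so $y=\sigma_y(\lambda_0)$ for a unique $\sigma_y\in\cL$. Since $E$ avoids $C_f$, no such $y$ is critical, and there are $d^k$ of them. The elements $\cF\sigma_y$ and $\gamma$ of $\cL$ agree at $\lambda_0$, hence are equal. Conversely, any preimage of $\gamma$ in $\cL$ takes one of the values $y$ at $\lambda_0$, so it is one of the $\sigma_y$. This proves condition iii) and completes the proof of Lemma \ref{LemKey}.\qed

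\end{document}
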